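# A one-induction proof of the static-calendar guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Simchi-Levi and Zhao proved that, under stationary demand, an assortment and price calendar sampled from the fluid linear program earns at least the fraction $\mathbb E\min\{k,\mathrm{Bin}(T,k/T)\}/k\ge 1-1/e$ of the LP value. Here $T$ is the horizon and $k$ is the smallest inventory. We prove this by one short induction on the stock of a single item. The proof covers multiple prices, unequal inventories, fractional demand, and their dynamic-substitution case. We also show that their high-to-low price calendar attains the same bound without their assumptions on the demand distributions.

## 1. Previous results and what is new

Our subject is Theorem 1 of Ma, Simchi-Levi and Zhao [MSZ]. We prove it in the most general form given in their e-companion, which includes their Proposition 2.

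**Known results.** The sampling policy comes from Gallego et al. [GIPD] and Liu and van Ryzin [LvR]. The single-item problem goes back to Gallego and van Ryzin [GvR]. The binomial constant appears for unit-demand posted pricing in Yan [Y] and in Dütting, Fischer and Klimm [DFK].

**The known proof.** The only proof of the full theorem that I know is the one in [MSZ]. It has three stages.

1. It builds a virtual calendar with averaged prices.
2. It compares the real calendar with the virtual one by two backward inductions on the inventory vector, one for each substitution model.
3. It moves the virtual calendar to the worst case by three comparisons: fractional demand to Bernoulli demand, slack inventory to binding inventory, and each inventory to the smallest one.

These stages use five auxiliary lemmas. Special cases have shorter routes. With unit demand and one price per item, revenue under static substitution is a sum of truncated binomial means, and a separate lemma transfers bounds to dynamic substitution (see [BERT] and [FT]). That route still needs the last two comparisons of stage 3, and it does not cover fractional demand.

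**What is new.** We show that the guarantee follows from two inequalities about one item in one period, called (A) and (B) below. A single induction combines them, and it replaces all three stages. No virtual calendar, coupling of substitution models, or comparison of binomial distributions is needed to obtain the revenue bound. The whole argument is in Section 3 and uses no outside result.

The use of a binomial function of the remaining stock and time as a potential is due to Devanur, Sivan and Azar [DSA]. They study Adwords, where revenue equals consumption. Here the two differ and prices are correlated with demand sizes. Conditions (A) and (B) are what allow a single potential to handle this.

Section 4 evaluates the constant by a classical argument. Sections 5 and 6 are supplements and are not needed for the main theorem. Section 5 strengthens Theorem 5 of [MSZ], and Section 6 recovers their non-stationary bound of $1/2$.

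## 2. Model and theorem

There are $T$ periods and finitely many items. Item $i$ has a real initial stock $b_i\ge1$, and $k=\min_i b_i\le T$. A *product* $(i,j)$ is item $i$ at price $p_j>0$. The feasible *assortments* form a finite downward-closed family of sets of products.

A customer who sees assortment $S$ demands a random quantity $Q_{ijS}\in[0,1]$ of each $(i,j)\in S$. Its mean is $q_{ijS}$, and $q_{ijS}=0$ for $(i,j)\notin S$. The joint law of the demands depends only on $S$ and is sampled afresh each period. As in [MSZ], at most one product of each item is demanded in a period. Demands for different items may be arbitrarily dependent.

If $c$ units of the item remain, the sale is $\min(c,Q_{ijS})$. *Unit demand* means that all demands lie in $\{0,1\}$ and all stocks are integers. Under *static substitution* the customer sees the planned assortment. Under *dynamic substitution* she sees only its in-stock products.

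A probability distribution $x$ on assortments is *feasible* if

$$T\sum_{S,j}x(S)\,q_{ijS}\le b_i\qquad\text{for every } i. \tag{1}$$

The fluid revenue of item $i$ is

$$r_i=T\sum_{S,j}x(S)\,p_j\,q_{ijS}. \tag{2}$$

Let $\mathrm{OPT}_{\rm LP}$ be the maximum of $\sum_i r_i$ over feasible $x$. The *sampled calendar* draws each period's assortment independently from $x$.

For $q_{ijS}>0$, define the *fill rate* $\varphi_{ijS}(c)=\mathbb E\min(c,Q_{ijS})/q_{ijS}$. Assumptions 1 and 2 of [MSZ] are as follows.

- **(Sub)** If $(i,j)\in S'\subseteq S$, then $q_{ijS'}\ge q_{ijS}$.
- **(Fill)** If $p_j>p_{j'}$, then $\varphi_{ijS}(c)\ge\varphi_{ij'S'}(c)$ for all $i,S,S'$ and $c\ge0$, whenever both sides are defined.

Only $c\in[0,1]$ matters in (Fill), since all fill rates equal $1$ for $c\ge1$. Under unit demand every fill rate equals $\min(c,1)$, so (Fill) holds automatically.

Put

$$\Delta(T,k)=\frac{\mathbb E\min\{k,\mathrm{Bin}(T,k/T)\}}{k}.$$

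**Theorem 1 ([MSZ]).** *Assume one of the following:*

1. *static substitution and (Fill), which includes static substitution with any unit demand;*
2. *dynamic substitution, unit demand, (Sub), and one price per item.*

*For every feasible $x$, the sampled calendar earns at least $\Delta(T,k)\,r_i$ in expectation from each item $i$. For optimal $x$ it therefore earns at least $\Delta(T,k)\,\mathrm{OPT}_{\rm LP}$.*

*The factor $\Delta(T,k)$ is best possible and is nondecreasing in $k$. With $m=\lfloor k\rfloor$,*

$$\Delta(T,k)\ \ge\ 1-\frac{m^m e^{-m}}{m!}. \tag{3}$$

*The right side increases from $1-1/e$ to $1$, and is at least $1-1/\sqrt{2\pi m}$.*

For non-integer $k$, the e-companion of [MSZ] also uses $\lfloor k\rfloor$ in (3).

## 3. Proof of the revenue guarantee

**Lemma 2.** *Let $0<k\le\min(b,T)$ and $r\ge0$. A seller starts with stock $b$. In each of $T$ periods, holding stock $c$, she sells a random amount $s\in[0,\min(c,1)]$ and receives a random revenue $y\ge0$. Suppose that in every period, conditionally on the past,*

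$$\text{(A)}\quad \mathbb E y\ge \frac rT\min(c,1),\qquad\qquad \text{(B)}\quad \mathbb E y\ge\frac rb\,\mathbb E s .$$

*Then her expected total revenue is at least $\Delta(T,k)\,r$.*

**Proof.** We may assume $r>0$. Multiply all stocks and sales by $k/b\le1$, and all revenues by $k/r$. The initial stock becomes $k$. In the new units, with $a=k/T$ and $u=\min(c,1)$, the hypotheses imply

$$0\le s\le u,\qquad \mathbb E y\ge au,\qquad \mathbb E y\ge\mathbb E s .$$

Let $V_t(c)=\mathbb E\min\{c,\mathrm{Bin}(t,a)\}$. This function of $c$ is concave, with slopes in $[0,1]$. We show by induction on $t$ that, after any history leaving $t$ periods and stock $c$, the expected future revenue is at least $V_t(c)$.

The claim is trivial if $t=0$ or $c=0$. For the step from $t$ to $t+1$ with $c>0$, let

$$\lambda=\frac{V_t(c)-V_t(c-u)}{u}\in[0,1].$$

Conditioning on one trial of the binomial gives

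$$V_{t+1}(c)=(1-a)V_t(c)+a\bigl(u+V_t(c-u)\bigr)=V_t(c)+(1-\lambda)au .$$

A concave function lies above its chords, so $V_t(c-s)\ge V_t(c)-\lambda s$. By the induction hypothesis, the expected future revenue is at least

$$
\begin{aligned}
\mathbb E\bigl[y+V_t(c-s)\bigr]
&\ge V_t(c)+\mathbb E y-\lambda\,\mathbb E s\\
&\ge V_t(c)+(1-\lambda)\,\mathbb E y\\
&\ge V_t(c)+(1-\lambda)au\ =\ V_{t+1}(c).
\end{aligned}
$$

This completes the induction. The expected total revenue is at least $V_T(k)=k\,\Delta(T,k)$, which is $r\,\Delta(T,k)$ in the original units. ∎

**The sampled calendar satisfies (A) and (B).** Fix an item $i$, and write $b=b_i$ and $r=r_i$. Fix a period and condition on the earlier assortments and demands. The stock $c$ is then known, and the current planned assortment still has law $x$.

*Case 1.* Sum over the pairs $(j,S)$ with $q_{ijS}>0$. For each pair write $w=x(S)q_{ijS}$, $p=p_j$ and $\varphi=\varphi_{ijS}(c)$. By the definitions, (1) and (2),

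$$\mathbb E y=\sum wp\varphi,\qquad \mathbb E s=\sum w\varphi,\qquad \sum wp=\frac rT,\qquad \sum w\le\frac bT .$$

For $Q\in[0,1]$ we have $\min(c,Q)\ge Q\min(c,1)$. Hence every $\varphi$ is at least $\min(c,1)$, which gives (A).

For (B), let $\theta$ be the largest fill rate among the pairs with $p\le r/b$, or $0$ if there are none. These pairs have $\varphi\le\theta$. By (Fill), all other pairs have $\varphi\ge\theta$. Comparing term by term,

$$\mathbb E y-\frac rb\,\mathbb E s=\sum w\Bigl(p-\frac rb\Bigr)\varphi\ \ge\ \theta\sum w\Bigl(p-\frac rb\Bigr)\ \ge\ 0 .$$

(This is the usual threshold argument for Chebyshev's association inequality.)

*Case 2.* If $c=0$, (A) is trivial. Otherwise $c\ge1$, so demand for the item is served in full. By (Sub), hiding out-of-stock products cannot lower its expected demand. Thus $\mathbb E y\ge r/T$, which is (A). If $p$ is the item's price, then (1) and (2) give $r\le pb$. So $y=ps\ge(r/b)s$, which gives (B).

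In both cases Lemma 2 shows that the item earns at least $\Delta(T,k)\,r_i$. Summing over the items proves the revenue guarantee. ∎

## 4. The constant

**Tightness and monotonicity.** Take one item with stock $b\le T$, price $1$, and Bernoulli$(b/T)$ demand. The LP value is $b$. The best policy always offers the item and earns exactly $b\,\Delta(T,b)$, so the factor is best possible. This policy satisfies (A) and (B) with $r=b$. Lemma 2 therefore gives $\Delta(T,b)\ge\Delta(T,k)$ for $k\le b$.

**The bound (3).** Let $f$ be concave on $[0,\infty)$, and let $\ell$ be the affine function that agrees with $f$ at $0$ and $1$. Then $f\ge\ell$ on $[0,1]$, and $f\le\ell$ on the nonnegative integers. So if $X\in[0,1]$, a Bernoulli variable $B$ and a Poisson variable $Z$ have the same mean, then

$$\mathbb E f(X)\ \ge\ \mathbb E f(B)\ \ge\ \mathbb E f(Z). \tag{4}$$

In a sum of independent variables, (4) can be applied to one summand at a time by conditioning on the others.

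Replacing each binomial trial by a Poisson variable gives

$$k\,\Delta(T,k)\ge\mathbb E\min(k,Z)=k-\mathbb E(Z-k)^+,\qquad Z\sim\mathrm{Poisson}(k).$$

Write $P_n=\Pr(Z=n)$. Since $nP_n=kP_{n-1}$,

$$\mathbb E(Z-k)^+=\sum_{n>m}k\,(P_{n-1}-P_n)=kP_m .$$

Also $P_m=k^me^{-k}/m!\le m^me^{-m}/m!$, because $z^me^{-z}$ is maximal at $z=m$. This proves (3).

The sequence $m^me^{-m}/m!$ starts at $1/e$, and its successive ratios are $(1+1/m)^m/e<1$. It is at most $1/\sqrt{2\pi m}$ by Stirling's inequality $m!\ge\sqrt{2\pi m}\,(m/e)^m$. This completes the proof of Theorem 1. ∎

## 5. The high-to-low calendar needs no distributional assumption

For a single item, the LP has an optimal solution that uses at most two prices [GvR]. Theorem 5 of [MSZ] says that a deterministic calendar, with the higher price first, also attains the binomial bound.

Their statement assumes that the demand laws are stochastically ordered. Their proof also passes through Theorem 1, and so uses (Fill). They show by example that an intermediate lemma fails without the ordering. The conclusion, however, needs neither assumption.

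**Theorem 3.** *Consider one item with stock $b\in[1,T]$ and two prices $p_H\ge p_L>0$. The demand laws are arbitrary laws on $[0,1]$, with means $q_H$ and $q_L$. Let $x_H,x_L\ge0$ satisfy*

$$0<\sigma:=x_H+x_L\le1,\qquad T(x_Hq_H+x_Lq_L)\le b .$$

*Put $h=Tx_H/\sigma$. Consider the two calendars that charge $p_H$ for the first $\lfloor h\rfloor$ or $\lceil h\rceil$ periods and $p_L$ afterwards. The better one has expected revenue at least*

$$\Delta(T,b)\cdot T(p_Hx_Hq_H+p_Lx_Lq_L).$$

The proof follows Yan's argument for unit demand [Y] and uses Hoeffding's smoothing step [H]. It extends to fractional demand because the revenue of a sorted calendar is concave in the demands.

**Proof.** We first show that independent $X_1,\dots,X_T\in[0,1]$ with total mean $\mu\le b$ satisfy

$$\mathbb E\min\Bigl(b,\sum_t X_t\Bigr)\ge\Delta(T,b)\,\mu. \tag{5}$$

By (4), we may take the $X_t$ to be Bernoulli. Put $\rho=\mu/T$. If the means are not all equal, choose two means $\alpha>\rho>\beta$ and replace them by $\rho$ and $\alpha+\beta-\rho$. In the law of the sum of that pair, this moves mass $(\alpha-\rho)(\rho-\beta)$ from $1$ to each of $0$ and $2$. By concavity, the left side of (5) does not increase.

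After at most $T$ such steps all means equal $\rho$. Now (5) is Lemma 2 with $y=s$, $r=\mu$ and $k=b$.

Next, choose between the two calendars at random so that the expected number of high-price periods is $h$. Only one period's price is random, so the periods remain independent. Let $D_t$ be the demand in period $t$. Let $H_t=D_t$ if the price is high, and $H_t=0$ otherwise. Since the high-price periods come first, the revenue is exactly

$$(p_H-p_L)\min\Bigl(b,\sum_t H_t\Bigr)+p_L\min\Bigl(b,\sum_t D_t\Bigr).$$

Multiplying every $H_t$ and $D_t$ by $\sigma\le1$ can only lower this expression. The two sums then have means $Tx_Hq_H$ and $T(x_Hq_H+x_Lq_L)$, both at most $b$. Applying (5) to each sum gives the stated bound for the random calendar, and hence for the better of the two. ∎

## 6. The non-stationary bound

For completeness, we show that the same style of induction gives Theorem 2 of [MSZ]. The potential is now linear, as in [RST]. The original proof is already short, and no improvement is claimed here.

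Let $q$ and $x$ depend on the period $t$, and replace the factor $T$ in (1) and (2) by a sum over $t$. The policy draws $S$ from $x_t$ and deletes every product $(i,j)$ with $p_j\le r_i/(2b_i)$.

**Proposition 4 ([MSZ]).** *Assume (Sub) in every period, and either static substitution or dynamic substitution with unit demand. Then each item $i$ earns at least $r_i/2$ in expectation.*

**Proof.** Fix $i$, and write $b=b_i$, $r=r_i$ and $\tau=r/(2b)$. Put

$$g_t=\sum_{S,j}x_t(S)\,(p_j-\tau)^+\,q^{\,t}_{ijS}.$$

Feasibility gives $\sum_t g_t\ge r-\tau b=\tau b$.

Every retained price of the item exceeds $\tau$. So (Sub) and the inequality $\min(c,Q)\ge Q\min(c,1)$ give, in period $t$ and conditionally on the past,

$$\mathbb E y-\tau\,\mathbb E s\ \ge\ g_t\min(c,1)\ \ge\ g_t\,c/b .$$

Let $\lambda_t=\min\{\tau,(g_t+\dots+g_T)/b\}$ and $\lambda_{T+1}=0$. Since $\lambda_{t+1}\le\tau$,

$$\mathbb E\bigl[y+\lambda_{t+1}(c-s)\bigr]\ \ge\ (\lambda_{t+1}+g_t/b)\,c\ \ge\ \lambda_t c .$$

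By backward induction, the expected total revenue is at least $\lambda_1b=\tau b=r/2$. ∎
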